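\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amssymb}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\tensor}{\mathcal{T}_+}
\newcommand{\linf}{\ell^{\infty}(\Omega)}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Arv}{Arv}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Classifying tensor algebras of stochastic matrices]{A short proof of the classification of tensor algebras arising from stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Dor-On and Markiewicz on
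tensor algebras of stochastic matrices over a countable set $\Omega$. Algebraic
isomorphisms between these algebras are bounded. Up to a permutation of $\Omega$,
two of the algebras are isometrically isomorphic exactly when their subproduct
systems are unitarily isomorphic, and algebraically isomorphic exactly when their
subproduct systems are similar. The last statement was originally proved for finite
$\Omega$. Our argument treats both kinds of isomorphism at once and needs no
finiteness assumption.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the isomorphism problem for the tensor algebra $\tensor(P)$ of
a stochastic matrix $P$. The algebra is generated by the shifts of the
Arveson-Stinespring subproduct system $\Arv(P)$, in the sense of Shalit and
Solel~\cite{SS}, and the problem is to recover the system from the algebra. A graded
isomorphism is easily converted into a map of subproduct systems. The difficulty is
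that isomorphisms need not be graded, as the automorphisms of the disc algebra show.

For subproduct systems of finite dimensional Hilbert spaces, Davidson, Ramsey and
Shalit~\cite[Proposition 4.7]{DRS} met this difficulty with the \emph{disc trick}:
an isomorphism and its inverse are interlaced with two gauge rotations, chosen so
that the composition preserves the vacuum character. The method was developed by
Kakariadis and Shalit~\cite{KS} and by Hartz and Shalit~\cite{HS}. Recently Scherer,
Shalit, Shamovich and Suryawanshi~\cite{SSSS} found a ``two-circle trick'' for
noncommutative function algebras, where discs need not be carried to discs.

The algebra $\tensor(P)$ has a vacuum character at each state. Dor-On and
Markiewicz~\cite{DM} solved its isomorphism problem by correcting all of them
simultaneously. To this end they study reducing projections, identify corners with
the disc algebra, analyze an equivalence relation on singular states, and construct
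a torus of automorphisms with one parameter for each class. A theory of admissible
and semi-graded isomorphisms then leads to a graded one, and admissibility is the
point at which their algebraic classification requires finitely many states. Chen,
Dor-On, Hui, Linden and Zhang~\cite{CDHLZ} later combined the isometric
classification with Doob transforms. We know of no other proof of the classification.

We prove the following, which contains \cite[Theorems 7.2, 7.27 and 7.28]{DM}. Let
$P$ and $Q$ be stochastic matrices over a countable set $\Omega$. Then any algebraic
isomorphism $\tensor(P)\to\tensor(Q)$ is bounded. Such an isomorphism exists if and
only if $\Arv(P)$ and $\Arv(Q)$ are similar up to a permutation of $\Omega$, and an
isometric one exists if and only if they are unitarily isomorphic up to a
permutation. As far as we know, the algebraic classification is new for infinite
$\Omega$. The computation of Cuntz-Pimsner algebras in \cite{DM} is a separate
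matter, which we do not revisit.

The simplification comes from correcting only one state at a time. A similarity of
subproduct systems is just a multiplicative function of the triples $(i,n,k)$ with
$P^{(n)}_{ik}>0$, subject to bounds. Its value at $(i,n,k)$ can be read off from any
isomorphism that preserves the vacuum at the states between $i$ and $k$, and
correcting one well-chosen state corrects all of these. The ordinary gauge action
therefore suffices, and none of the constructions listed above is needed. From
\cite{DM} we keep the notion of a regular state and the idea of following lowest
order terms along paths, but no lemma of that paper is assumed. Beyond the
definitions, the classification uses Fej\'er's theorem, the closed graph theorem and
the intermediate value theorem.

Section~\ref{sec:prelim} fixes notation, and section~\ref{sec:systems} describes
similarities in terms of the matrices. In section~\ref{sec:tensor} we prove
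automatic continuity and study lowest order terms. The classification is obtained
in section~\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Stochastic matrices}
Throughout, $P$, $Q$ and $R$ are stochastic matrices over a countable set $\Omega$,
and $P^{(n)}_{ij}$ is an entry of $P^n$, for $n\in\nn=\{0,1,2,\dots\}$. Let
$$
\Gamma_P=\{\,(i,n,k) \mid P^{(n)}_{ik}>0\,\}.
$$
We call $\gamma=(i,n,k)\in\Gamma_P$ an \emph{arrow} of degree $n$ from $i$ to $k$,
and we write $P_\gamma=P^{(n)}_{ik}$. Arrows compose by the rule
$(i,n,j)(j,m,k)=(i,n+m,k)$. An \emph{edge} is an arrow of degree one, and a
\emph{loop} is an edge $(j,1,j)$. Each arrow of degree $n\geq1$ is a product of $n$
edges. The \emph{interval} $[\gamma]$ of an arrow from $i$ to $k$ is the set of
states $j$ admitting an arrow from $i$ to $j$ and an arrow from $j$ to $k$. Note
that $[\gamma]\cup[\delta]\subseteq[\gamma\delta]$. A \emph{cocycle} is a function
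$c:\Gamma_P\to(0,\infty)$ with $c(\gamma\delta)=c(\gamma)c(\delta)$ for all
composable $\gamma,\delta$.

The matrix $P$ is \emph{recurrent} if $\sum_n P^{(n)}_{ii}=\infty$ for all $i$. It
is \emph{essential} if there is an arrow from $j$ to $i$ whenever there is one from
$i$ to $j$. Two textbook facts \cite[Part I]{Chung} will be used, and only in
Proposition~\ref{prop:special}. First, a recurrent chain returns to its initial
state almost surely. Second, if $P$ is finite and essential and there is an arrow
from $i$ to $j$, then $P^{(n)}_{ij}$ vanishes for $n$ outside one residue class
modulo the period of $i$, and it has a positive limit along that class.

\subsection*{Subproduct systems}
The fiber $\Arv(P)_n$ consists of the complex matrices $A=[a_{ij}]$ which vanish
wherever $P^n$ does and satisfy $\|A\|^2:=\sup_j\sum_i|a_{ij}|^2<\infty$. The
diagonal matrices $\Arv(P)_0=\linf$ act on both sides, the inner product of $A$ and
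$B$ is the diagonal of $A^*B$, and the subproduct maps are
\begin{equation}\label{eq:U}
U^P_{n,m}(A\otimes B)_{ik}=\sum_j
\sqrt{\frac{P^{(n)}_{ij}P^{(m)}_{jk}}{P^{(n+m)}_{ik}}}\;a_{ij}b_{jk},
\qquad (i,n+m,k)\in\Gamma_P .
\end{equation}
We write $E_{ij}$ for the matrix units and $p_j$ for the minimal projections of
$\linf$.

This is the presentation in which the theorems of \cite{DM} are stated, and we take
it as the definition. It is the Arveson-Stinespring system of $\theta(f)=Pf$ written
in coordinates. Indeed, if $(\varepsilon_i)$ is the usual basis of $\ell^2(\Omega)$,
the Stinespring space of $\theta^n$ has the orthonormal basis
$(P^{(n)}_{ij})^{-1/2}p_j\otimes\varepsilon_i$. An intertwiner sends $\varepsilon_j$
into the closed span of the basis vectors with that $j$, and the $a_{ij}$ are its
coordinates. The square roots in \eqref{eq:U} are the matrix entries, in normalized
bases, of the isometry
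$p_k\otimes\varepsilon_i\mapsto\sum_jp_k\otimes p_j\otimes\varepsilon_i$.

\begin{defi}
Let $\rho$ be a *-automorphism of $\linf$. A \emph{$\rho$-similarity} from $\Arv(P)$
to $\Arv(Q)$ is a family of linear bijections $V_n:\Arv(P)_n\to\Arv(Q)_n$, uniformly
bounded together with their inverses, such that $V_0=\rho$,
$V_n(aAb)=\rho(a)V_n(A)\rho(b)$ for $a,b\in\linf$, and
\begin{equation}\label{eq:intertwine}
V_{n+m}U^P_{n,m}(A\otimes B)=U^Q_{n,m}(V_nA\otimes V_mB).
\end{equation}
It is a \emph{$\rho$-unitary isomorphism} if every $V_n$ is isometric.
\end{defi}

Elementary tensors suffice in \eqref{eq:intertwine}, because bounded module maps
extend uniquely to self-dual completions \cite{Pas}. Every $\rho$ is given by a
permutation $\sigma$ of $\Omega$ through $\rho(p_j)=p_{\sigma(j)}$. Replacing $Q$ by
$Q^\sigma=[Q_{\sigma(i)\sigma(j)}]$ turns a $\rho$-similarity into an
$\id$-similarity. We call this \emph{relabeling} $Q$.

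\subsection*{Tensor algebras}
The Fock module of $\Arv(P)$ is the $\ell^\infty$-sum over $k\in\Omega$ of the
Hilbert spaces spanned by the arrows ending at $k$. Its adjointable operators thus
act faithfully on $\ell^2(\Gamma_P)$, as in \cite[Section 2]{CDHLZ}. In the usual
basis $(\xi_\gamma)$, the shift by $A\in\Arv(P)_n$ is
\begin{equation}\label{eq:shift}
S^{(n)}_A\xi_{(j,m,k)}=\sum_{i\,:\,P^{(n)}_{ij}>0}
\sqrt{\frac{P^{(n)}_{ij}P^{(m)}_{jk}}{P^{(n+m)}_{ik}}}\;a_{ij}\,\xi_{(i,n+m,k)} .
\end{equation}
Since $\sum_jP^{(n)}_{ij}P^{(m)}_{jk}=P^{(n+m)}_{ik}$, the Cauchy-Schwarz inequality
gives $\|S^{(n)}_A\|\leq\|A\|$, and taking $m=0$ gives equality. Also
$S^{(n)}_AS^{(m)}_B=S^{(n+m)}_{U_{n,m}(A\otimes B)}$. The \emph{tensor algebra}
$\tensor(P)$ is the closed linear span of the shifts, and those of degree zero are
identified with $\linf$. For $\gamma=(i,n,k)\in\Gamma_P$ put
$e_\gamma=P_\gamma^{-1/2}S^{(n)}_{E_{ik}}$. Then
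\begin{equation}\label{eq:e}
e_\gamma e_\delta=e_{\gamma\delta}\quad\text{for composable }\gamma,\delta,
\qquad\qquad \|e_\gamma\|=P_\gamma^{-1/2}.
\end{equation}

For $\lambda\in\torus$, conjugation by the unitary
$\xi_{(i,n,k)}\mapsto\lambda^n\xi_{(i,n,k)}$ is the \emph{gauge automorphism}
$\alpha_\lambda$, which multiplies $S^{(n)}_A$ by $\lambda^n$. By density of the span
of the shifts, $\lambda\mapsto\alpha_\lambda(T)$ is norm continuous for
$T\in\tensor(P)$, the map
$\Phi_n(T)=\int_\torus\lambda^{-n}\alpha_\lambda(T)\,d\lambda$ is a contractive
projection onto the shifts of degree $n$, and
\begin{equation}\label{eq:product}
\Phi_n(TT')=\sum_{m=0}^n\Phi_m(T)\Phi_{n-m}(T').
\end{equation}
In particular $\Phi_0$ is a homomorphism onto $\linf$, and
$\chi_j(T)=\Phi_0(T)_{jj}$ is a character, the \emph{vacuum} at $j$. The element
$p_i\Phi_n(T)p_k$ is a multiple $\widehat T(\gamma)e_\gamma$ of $e_\gamma$ if
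$\gamma=(i,n,k)$ is an arrow, and it is zero otherwise.

Let $\ord T$ be the least $n$ with $\Phi_n(T)\neq0$, and let $\ord 0=\infty$. By
Fej\'er's theorem $T$ is the norm limit of the Ces\`aro means of $\sum_n\Phi_n(T)$.
Hence the bounded functionals $T\mapsto\widehat T(\gamma)$ separate points, and
\begin{equation}\label{eq:fejer}
T\in\overline{\mathrm{span}}\,\{\,e_{(i,m,k)}\mid m\geq\ord T\,\}
\qquad\text{for all }T\in p_i\tensor(P)p_k .
\end{equation}

We use the same symbols $p_j$, $e_\gamma$, $\alpha_\lambda$, $\Phi_n$, $\chi_j$ in
every tensor algebra, and we write composition of maps as juxtaposition. An
\emph{isomorphism} is an isomorphism of complex algebras, with no continuity
assumed. It is \emph{graded} if it preserves the range of each $\Phi_n$. Relabeling
changes a tensor algebra by a graded completely isometric isomorphism.

\section{Similarities of subproduct systems arising from stochastic matrices}
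\label{sec:systems}

We first express similarity as a condition on numbers. The unitary case is a
restatement of \cite[Theorem 3.8]{DM}, and the cocycle $Q_\gamma/P_\gamma$ appears in
\cite[Section 3]{CDHLZ}.

\begin{proposition}\label{prop:cocycle}
For $K,L>0$ the following are equivalent.
\begin{enumerate}
\item There is an $\id$-similarity $V$ from $\Arv(P)$ to $\Arv(Q)$ with
$\|V_n\|\leq K$ and $\|V_n^{-1}\|\leq L$ for all $n$.
\item $\Gamma_P=\Gamma_Q$, and there is a cocycle $c$ with
$L^{-1}\leq c(\gamma)\sqrt{P_\gamma/Q_\gamma}\leq K$ for all $\gamma$.
\end{enumerate}
When they hold, there is a graded isomorphism $\tensor(P)\to\tensor(Q)$ which,
together with its inverse, has completely bounded norm at most $KL$.
\end{proposition}

\begin{proof}
If $V$ is as in (1), then $p_iV_n(A)p_j=V_n(p_iAp_j)$. So $\Gamma_P=\Gamma_Q$, and
$V_n$ multiplies the $(i,j)$ entry by a scalar $v(i,n,j)$, where
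$L^{-1}\leq|v|\leq K$. Conversely, any such function $v$ on $\Gamma_P=\Gamma_Q$
defines bimodule bijections $V_n$ with the bounds in (1). By \eqref{eq:U}, they
satisfy \eqref{eq:intertwine} if and only if
\begin{equation}\label{eq:v}
v(\gamma\delta)\sqrt{P_\gamma P_\delta/P_{\gamma\delta}}
=v(\gamma)v(\delta)\sqrt{Q_\gamma Q_\delta/Q_{\gamma\delta}}
\end{equation}
for all composable $\gamma,\delta$, that is, if and only if
$v(\gamma)\sqrt{Q_\gamma/P_\gamma}$ is multiplicative. Given $V$, take
$c(\gamma)=|v(\gamma)|\sqrt{Q_\gamma/P_\gamma}$. Given $c$, take
$v(\gamma)=c(\gamma)\sqrt{P_\gamma/Q_\gamma}$. Then $V_0=\id$ because $c(i,0,i)=1$.

Finally, let $W\xi_\gamma=v(\gamma)\xi_\gamma$. By \eqref{eq:shift} and \eqref{eq:v}
we have $WS^{(n)}_AW^{-1}=S^{(n)}_{V_nA}$, so conjugation by $W$ is the required
isomorphism.
\end{proof}

Two special classes admit simpler criteria, as was shown in
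\cite[Theorems 3.11 and 7.1]{DM}.

\begin{proposition}\label{prop:special}
\
\begin{enumerate}
\item If $P$ and $Q$ are recurrent, then there is an $\id$-unitary isomorphism from
$\Arv(P)$ to $\Arv(Q)$ if and only if $P=Q$.
\item If $P$ and $Q$ are finite and essential, then there is an $\id$-similarity from
$\Arv(P)$ to $\Arv(Q)$ if and only if $P$ and $Q$ have the same edges.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose there is such an isomorphism. By Proposition~\ref{prop:cocycle} with
$K=L=1$, the ratio $r(\gamma)=Q_\gamma/P_\gamma$ is a cocycle. Thus the
$Q$-probability of a path of length $n$ from $i$ to $k$ is $r(i,n,k)$ times its
$P$-probability. Fix $i$. Since $r(i,n,i)^m=r(i,nm,i)=r(i,m,i)^n$ whenever these are
defined, there is $s>0$ with $r(i,n,i)=s^n$. Let $f_n$ be the $P$-probability that the
first return to $i$ occurs at time $n$. Recurrence of both chains gives
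$\sum_nf_n=1=\sum_nf_ns^n$, so $s=1$. Hence every first-return path at $i$ has the
same probability under $P$ and $Q$. Summing over those whose first step goes to $j$
gives $P_{ij}=Q_{ij}$. The converse is trivial.

(2) Having the same edges means that $\Gamma_P=\Gamma_Q$, which is necessary by
Proposition~\ref{prop:cocycle}. By the limit theorem recalled in
section~\ref{sec:prelim}, the numbers $P_\gamma,Q_\gamma\leq 1$ are bounded away from
zero. So if $\Gamma_P=\Gamma_Q$, the cocycle $c\equiv1$ gives a similarity.
\end{proof}

\section{Isomorphisms and the graded structure}\label{sec:tensor}

\subsection*{Automatic continuity}
The proof in \cite{DM} follows \cite{DHK,KK} in applying Sinclair's stability lemma
\cite{Sin}, and it separates three cases. We run the classical gliding hump argument
behind that lemma directly, with one element $Z$ that serves in all cases.

\begin{theorem}[Automatic continuity]\label{thm:auto}
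Every homomorphism $\varphi$ from a Banach algebra $\cala$ onto $\tensor(Q)$ is
bounded.
\end{theorem}

\begin{proof}
Choose $C\in\Arv(Q)_1$ with a positive entry at every edge, and let $Z=S^{(1)}_C$. By
\eqref{eq:U}, $Z^n$ has a positive coefficient at every arrow of degree $n$. No row of
$Q^n$ is zero, so \eqref{eq:e} gives $e_\gamma Z^n\neq0$ for all $\gamma$ and $n$.

By the closed graph theorem it is enough to show that each functional
$a\mapsto\widehat{\varphi(a)}(\gamma)$ is bounded. Suppose this fails for
$\gamma=(i,d,j)$. Choose $u,y\in\cala$ with $\varphi(u)=p_j$ and $\varphi(y)=Z^{d+1}$,
and put $\Psi_n(a)=p_i\Phi_{d+n(d+1)}(\varphi(a))$ for $n\geq1$. By
\eqref{eq:product}, $\Psi_n$ vanishes on $\cala y^{n+1}$, while
$$
\Psi_n(auy^n)=\widehat{\varphi(a)}(\gamma)\,e_\gamma Z^{n(d+1)}
$$
is unbounded on every ball centered at $a=0$. We can therefore choose
$a_1,a_2,\dots$ inductively with
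$$
\|a_nu\|\leq 2^{-n}(1+\|y\|)^{-n}
\qquad\text{and}\qquad
\Big\|\Psi_n\Big(\sum_{m=1}^na_muy^m\Big)\Big\|\geq n .
$$
Let $a=\sum_{m\geq1}a_muy^m$. Its tail
$\big(\sum_{m>n}a_muy^{m-n-1}\big)y^{n+1}$ is annihilated by $\Psi_n$. Hence
$\|\varphi(a)\|\geq\|\Psi_n(a)\|\geq n$ for all $n$, which is absurd.
\end{proof}

From now on we use freely that isomorphisms of tensor algebras and their inverses
are bounded.

\subsection*{Normalized isomorphisms}
We call an isomorphism $\varphi$ \emph{normalized} if $\Phi_0\varphi(p_j)=p_j$ for all
$j\in\Omega$. Gauge automorphisms are normalized.

\begin{lemma}\label{lem:normalize}
Every isomorphism $\varphi:\tensor(P)\to\tensor(Q)$ becomes normalized after
relabeling $Q$. Compositions and inverses of normalized isomorphisms are normalized.
\end{lemma}

\begin{proof}
Let $\chi$ be a character and $e$ an idempotent. The continuous function
$\lambda\mapsto\chi\alpha_\lambda(e)$ takes values in $\{0,1\}$, so it is constant.
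Integrating gives $\chi\Phi_0(e)=\chi(e)$.

For a projection $p\in\linf$, the idempotent $\rho_\varphi(p):=\Phi_0\varphi(p)$ is
again a projection of $\linf$. Let $\psi:\tensor(Q)\to\tensor(R)$ be an isomorphism.
Taking $\chi=\chi_j\psi$ and $e=\varphi(p)$ above, for all $j$, we get
$\rho_\psi\rho_\varphi=\rho_{\psi\varphi}$. In particular $\rho_\varphi$ is a
multiplicative bijection of the set of projections, with inverse
$\rho_{\varphi^{-1}}$. It thus permutes the minimal projections, and both assertions
follow.
\end{proof}

Let $\varphi:\tensor(P)\to\tensor(Q)$ be normalized. Although $\varphi(p_i)$ may differ
from $p_i$, the difference does not affect lowest order terms. Indeed, by
\eqref{eq:product},
\begin{equation}\label{eq:corner}
\Phi_n\varphi(p_iTp_k)=p_i\,\Phi_n\varphi(T)\,p_k
\qquad\text{whenever }\ord\varphi(T)\geq n .
\end{equation}
For $\gamma=(i,n,k)\in\Gamma_P$ put $\nu(\gamma)=\ord\varphi(e_\gamma)$, which is finite
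as $\varphi$ is injective. By \eqref{eq:corner}, $(i,\nu(\gamma),k)$ is an arrow of $Q$,
and
\begin{equation}\label{eq:lead}
\varphi(e_\gamma)=c_\varphi(\gamma)\,e_{(i,\nu(\gamma),k)}+\text{terms of higher order},
\qquad c_\varphi(\gamma)\neq0 .
\end{equation}
Multiplying two such expansions, we obtain from \eqref{eq:e} that
\begin{equation}\label{eq:additive}
\nu(\gamma\delta)=\nu(\gamma)+\nu(\delta)
\qquad\text{and}\qquad
c_\varphi(\gamma\delta)=c_\varphi(\gamma)c_\varphi(\delta).
\end{equation}
Note that $\nu(\gamma)\geq1$ if $i\neq k$, since $(i,0,k)$ is then not an arrow. Applying
\eqref{eq:lead} also to $\varphi^{-1}$, we see that $P$ has an arrow from $i$ to $k$
exactly when $Q$ does. So intervals are the same for the two matrices.

\subsection*{Regular states}
Let $w_j=e_{(j,1,j)}$ if there is a loop at $j$, and let $w_j=0$ otherwise. A character
$\chi$ \emph{lies over} $j$ if $\chi(p_j)=1$. For example, $\chi_j\varphi$ lies over $j$
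when $\varphi$ is normalized.

\begin{lemma}\label{lem:char}
A character $\chi$ lying over $j$ satisfies $\chi\Phi_0=\chi_j$, and it is determined by
the number $\chi(w_j)$.
\end{lemma}

\begin{proof}
We have $\chi(T)=\chi(p_jTp_j)$ for all $T$. This gives the first claim, and it shows that
$\chi(e_\gamma)=0$ for every edge $\gamma$ other than the loop at $j$. By
\eqref{eq:fejer} and \eqref{eq:e}, the corner $p_j\tensor(P)p_j$ lies in the closed span
of $p_j$ and the products of elements $e_\gamma$ with $\gamma$ an edge. The second claim
follows.
\end{proof}

\begin{defi}
A normalized isomorphism $\varphi:\tensor(P)\to\tensor(Q)$ is \emph{regular} at $j$ if
$\chi_j\varphi=\chi_j$. It is regular on a set of states if it is regular at each of them.
\end{defi}

Regularity at $j$ passes to compositions and inverses, and gauge automorphisms are
regular everywhere. By Lemma~\ref{lem:char}, $\varphi$ is regular at $j$ if and only if
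$\chi_j\varphi(w_j)=0$. This is automatic if $P$ has no loop at $j$. If there is a loop,
then by \eqref{eq:lead} it means that $\nu(j,1,j)\geq1$.

The next lemma is the reason that one correction suffices. The comparison of growth rates
in its proof is taken from \cite[Proposition 7.17]{DM}.

\begin{lemma}\label{lem:spread}
Let $\gamma\in\Gamma_P$, and suppose that $P$ has a loop at $j\in[\gamma]$. A normalized
isomorphism $\varphi:\tensor(P)\to\tensor(Q)$ which is regular at $j$ is regular on
$[\gamma]$.
\end{lemma}

\begin{proof}
Say $\gamma$ goes from $i$ to $k$. Choose arrows $\delta$ from $i$ to $j$ and $\delta'$
from $j$ to $k$, of total degree $m$. For $n\geq m$ we have
$(i,n,k)=\delta\,(j,1,j)^{n-m}\,\delta'$, so by \eqref{eq:additive}
$$
\nu(j,1,j)=\lim_{n\to\infty}\frac{\nu(i,n,k)}{n}.
$$
The right side does not involve $j$. Hence $\nu$ takes the same value on all loops at
states of $[\gamma]$.
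\end{proof}

\begin{lemma}\label{lem:graded}
Let $\gamma=(i,n,k)\in\Gamma_P$, and let $\varphi:\tensor(P)\to\tensor(Q)$ and
$\psi:\tensor(Q)\to\tensor(R)$ be normalized isomorphisms which are regular on $[\gamma]$.
Then $\gamma\in\Gamma_Q$, $c_{\psi\varphi}(\gamma)=c_\psi(\gamma)c_\varphi(\gamma)$, and
\begin{equation}\label{eq:bounds}
\|\varphi^{-1}\|^{-1}\leq|c_\varphi(\gamma)|\sqrt{P_\gamma/Q_\gamma}\leq\|\varphi\| .
\end{equation}
\end{lemma}

\begin{proof}
Every edge with both ends in $[\gamma]$ has $\nu\geq1$, either because its ends differ or
by regularity. So $\nu(i,m,k)\geq m$ for every arrow $(i,m,k)$, and by \eqref{eq:fejer}
the map $\varphi$ does not lower the order of elements of $p_i\tensor(P)p_k$. The same
applies to $\psi$ and $\psi\varphi$.

Put $T=p_i\varphi(e_\gamma)p_k$. Then $\ord T\geq n$, and
$\Phi_n(T)=\Phi_n\varphi(e_\gamma)$ by \eqref{eq:corner}. As $T-\Phi_n(T)$ has order
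greater than $n$, so does its image under $\psi$. Using this, and then \eqref{eq:corner}
for $\psi$ and for $\psi\varphi$, we get
\begin{equation}\label{eq:chain}
\Phi_n\psi\big(\Phi_n\varphi(e_\gamma)\big)=\Phi_n\psi(T)
=p_i\,\Phi_n\psi\varphi(e_\gamma)\,p_k=\Phi_n\psi\varphi(e_\gamma).
\end{equation}
With $\psi=\varphi^{-1}$ this shows that $\Phi_n\varphi(e_\gamma)\neq0$. Therefore
$\nu(\gamma)=n$, $\gamma\in\Gamma_Q$ and
$\Phi_n\varphi(e_\gamma)=c_\varphi(\gamma)e_\gamma$. The same holds for $\psi$ and
$\psi\varphi$, so \eqref{eq:chain} reads
$c_\psi(\gamma)c_\varphi(\gamma)=c_{\psi\varphi}(\gamma)$.

Taking norms in $\Phi_n\varphi(e_\gamma)=c_\varphi(\gamma)e_\gamma$ gives
$|c_\varphi(\gamma)|Q_\gamma^{-1/2}\leq\|\varphi\|P_\gamma^{-1/2}$, which is the upper bound
in \eqref{eq:bounds}. The lower bound is the upper bound for $\varphi^{-1}$, because
$c_{\varphi^{-1}}(\gamma)=c_\varphi(\gamma)^{-1}$.
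\end{proof}

\section{Classification of tensor algebras arising from stochastic matrices}
\label{sec:class}

\subsection*{Correcting one state}
For a normalized isomorphism $\varphi:\tensor(P)\to\tensor(Q)$ and
$t=(\lambda,\mu)\in\torus^2$, define the normalized isomorphism
$$
\varphi_t=\varphi\,\alpha_\lambda\,\varphi^{-1}\alpha_\mu\,\varphi:\tensor(P)\to\tensor(Q).
$$
This composition is the one used in \cite{DRS} and in \cite[Theorem 7.24]{DM}, and the
following lemma is a version of the disc trick. In place of the geometry of M\"obius maps
we use only that $\Phi_0$ is the average of the $\alpha_\lambda$.

\begin{lemma}\label{lem:disc}
For each $j\in\Omega$ there is $t\in\torus^2$ such that $\varphi_t$ is regular at $j$.
\end{lemma}

\begin{proof}
With $w_j\in\tensor(Q)$, put $b=\chi_j\varphi^{-1}(w_j)$ and
$F(\lambda)=\chi_j\varphi\alpha_\lambda\varphi^{-1}(w_j)$. Then $F$ is continuous and
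$F(1)=0$. By Lemma~\ref{lem:char} we have $\chi_j\varphi\Phi_0=\chi_j$, so
$$
\int_\torus F(\lambda)\,d\lambda=\chi_j\varphi\Phi_0\varphi^{-1}(w_j)=b .
$$
Thus $\max|F|\geq|b|$, and the intermediate value theorem gives $\lambda$ with
$|F(\lambda)|=|b|$. Choose $\mu\in\torus$ with $\mu F(\lambda)=b$. Since
$\alpha_\mu(w_j)=\mu w_j$, the characters
$\chi_j\varphi\alpha_\lambda\varphi^{-1}\alpha_\mu$ and $\chi_j\varphi^{-1}$ agree at
$w_j$. Both lie over $j$, so they are equal by Lemma~\ref{lem:char}. Composing with
$\varphi$ gives $\chi_j\varphi_t=\chi_j$.
\end{proof}

\subsection*{Main results}
Different arrows may call for different values of $t$. The point is that the resulting
leading coefficients fit together in modulus.

\begin{theorem}\label{thm:tool}
Let $\varphi:\tensor(P)\to\tensor(Q)$ be a normalized isomorphism. Then there is an
$\id$-similarity $V$ from $\Arv(P)$ to $\Arv(Q)$ such that, for all $n$,
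$$
\|V_n\|\leq K:=\|\varphi\|^2\|\varphi^{-1}\|
\qquad\text{and}\qquad
\|V_n^{-1}\|\leq L:=\|\varphi\|\,\|\varphi^{-1}\|^2 .
$$
\end{theorem}

\begin{proof}
For $\gamma=(i,n,k)\in\Gamma_P$, let $G(\gamma)$ be the set of $t\in\torus^2$ for which
$\varphi_t$ is regular on $[\gamma]$. There are two cases.
\begin{enumerate}
\item[(a)] $P$ has a loop at some $j\in[\gamma]$. By Lemma~\ref{lem:spread}, for any such
$j$ we have $G(\gamma)=\{\,t\mid\varphi_t\text{ is regular at }j\,\}$. This set is
nonempty by Lemma~\ref{lem:disc}.
\item[(b)] $P$ has no loop in $[\gamma]$. Then $\varphi$ is regular on $[\gamma]$, and
hence so are all five factors of $\varphi_t$. Thus $G(\gamma)=\torus^2$, and
Lemma~\ref{lem:graded} gives $c_{\varphi_t}(\gamma)=(\lambda\mu)^nc_\varphi(\gamma)$,
whose modulus is independent of $t$.
\end{enumerate}
In both cases $G(\gamma)\neq\emptyset$, so $\gamma\in\Gamma_Q$ by Lemma~\ref{lem:graded}.
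By symmetry $\Gamma_P=\Gamma_Q$.

Choose $t(\gamma)\in G(\gamma)$ in such a way that $t(\gamma)$ depends only on the set
$G(\gamma)$, and define
$$
c(\gamma)=|c_{\varphi_{t(\gamma)}}(\gamma)| .
$$
As $\|\varphi_t\|\leq K$ and $\|\varphi_t^{-1}\|\leq L$ for every $t$, the bounds
\eqref{eq:bounds} give $L^{-1}\leq c(\gamma)\sqrt{P_\gamma/Q_\gamma}\leq K$. By
Proposition~\ref{prop:cocycle}, it remains to check that $c$ is a cocycle.

Let $\gamma,\delta$ be composable and put $t=t(\gamma\delta)$. If $\gamma$ falls under
(a), then so does $\gamma\delta$, with the same $j$. Hence $G(\gamma)=G(\gamma\delta)$ and
$t(\gamma)=t$. If $\gamma$ falls under (b), the choice of $t(\gamma)$ does not affect
$c(\gamma)$. Either way $c(\gamma)=|c_{\varphi_t}(\gamma)|$, and likewise
$c(\delta)=|c_{\varphi_t}(\delta)|$. Now \eqref{eq:additive} for $\varphi_t$ gives
$c(\gamma\delta)=c(\gamma)c(\delta)$.
\end{proof}

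\begin{theorem}[Isometric classification]\label{thm:A}
For stochastic matrices $P$ and $Q$ over a countable set $\Omega$, the following are
equivalent.
\begin{enumerate}
\item $\Arv(P)$ and $\Arv(Q)$ are $\rho$-unitarily isomorphic for some *-automorphism
$\rho$ of $\linf$.
\item $\tensor(P)$ and $\tensor(Q)$ are isomorphic by a graded complete isometry.
\item $\tensor(P)$ and $\tensor(Q)$ are isometrically isomorphic.
\end{enumerate}
For recurrent $P$ and $Q$, these hold if and only if $P=Q^\sigma$ for some permutation
$\sigma$ of $\Omega$.
\end{theorem}

\begin{theorem}[Algebraic classification]\label{thm:B}
For stochastic matrices $P$ and $Q$ over a countable set $\Omega$, finite or infinite, the
following are equivalent.
\begin{enumerate}
\item $\Arv(P)$ and $\Arv(Q)$ are $\rho$-similar for some *-automorphism $\rho$ of $\linf$.
\item $\tensor(P)$ and $\tensor(Q)$ are isomorphic by a graded map which is completely
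bounded together with its inverse.
\item $\tensor(P)$ and $\tensor(Q)$ are isomorphic as algebras.
\end{enumerate}
For finite essential $P$ and $Q$, these hold if and only if the directed graphs of $P$ and
$Q$ are isomorphic.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
After relabeling, (1) implies (2) by Proposition~\ref{prop:cocycle}, with $K=L=1$ in the
unitary case. Clearly (2) implies (3). An isomorphism as in (3) is bounded with bounded
inverse by Theorem~\ref{thm:auto}, and by Lemma~\ref{lem:normalize} we may relabel so that
it is normalized. Theorem~\ref{thm:tool} then provides a similarity. If the isomorphism is
isometric, then $K=L=1$ and the similarity is a unitary isomorphism. The final assertions
follow from Proposition~\ref{prop:special}.
\end{proof}

\begin{example}
For infinite essential matrices, Theorem~\ref{thm:B} shows that the algebra remembers more
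than the graph. On $\Omega=\nn$, consider the walk which moves from $i$ to $i+1$ with
probability $r$, and otherwise to $\max(i-1,0)$. Let $P$ and $Q$ correspond to $r=1/3$ and
$r=1/2$. They have the same graph, but $P$ is positive recurrent and $Q$ is null recurrent.
Suppose that $\tensor(P)$ and $\tensor(Q)$ are isomorphic as algebras. After relabeling,
Proposition~\ref{prop:cocycle} gives a cocycle $c$, and $c(0,n,0)^2=s^n$ for some $s>0$. So
$Q^{(n)}_{00}$ lies between two positive constant multiples of $s^nP^{(n)}_{00}$. Divergence
of $\sum_nQ^{(n)}_{00}$ forces $s\geq1$. This is impossible, because $Q^{(n)}_{00}\to0$
while $P^{(n)}_{00}\not\to0$.
\end{example}

\end{document}
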